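\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Th}{\mathcal T_h}
\newcommand{\calM}{\mathcal M}
\newcommand{\calD}{\mathcal D}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\en}[1]{\|#1\|_{\mathcal E}}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Instability and sharp growth rates for nonsymmetric interior penalty approximations of the elastodynamics problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
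\maketitle

\begin{abstract}
We prove that the nonsymmetric and the incomplete interior penalty methods for linear elastodynamics are unstable, in two and three dimensions, for every polynomial degree and every fixed penalty parameter. In any quasi-uniform family of simplicial meshes, subdividing a single element creates a mode that grows like $e^{ct/h}$, and the approximations then diverge for almost all smooth data. We also determine the cost of stabilization. With a penalty $\eta/h$ on the displacement jumps, the worst growth rate has the exact order $1/(h\sqrt\eta)$. With an additional penalty $\eta\tau/h$ on the velocity jumps, $\tau\ge h$, it has the exact order $1/(\eta\tau)$, attained on periodic Cartesian grids. Used on its own, each of these remedies restricts explicit time steps to $\Delta t\lesssim h^2$.
\end{abstract}

\section{Introduction}

A seismic simulation follows elastic waves over many wavelengths, on a mesh dictated by topography and geology. The discretization should therefore be stable on every reasonable mesh, and should allow explicit time steps proportional to the mesh size $h$. Discontinuous Galerkin (DG) methods of interior penalty type are widely used for this task. They come in a symmetric (SIP), a nonsymmetric (NIP) and an incomplete (IIP) version; see, \emph{e.g.}, \cite{RW,DSW,AMQR}.

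The stability of SIP was proved in \cite{GSS} for the wave equation, and by Antonietti, Ayuso de Dios, Mazzieri and Quarteroni \cite{AAMQ} for elastodynamics with mixed boundary conditions. The analyses that cover nonsymmetric methods \cite{RW,RSW,AMQR} add a penalty on the jumps of the velocity. It was observed in \cite{AAMQ} that this term has no evident physical meaning and severely reduces the admissible time step. The plain NIP and IIP methods performed well in the experiments of that paper, but its theory does not apply to them. This leaves two questions. Are the plain methods stable? If not, how much extra penalization do they need?

The purpose of this paper is to answer both. We show that among the interior penalty methods with standard averages and a fixed penalty parameter, only the symmetric one can be stable on all meshes. Every other one has modes growing like $e^{ct/h}$ on some conforming, shape-regular, quasi-uniform meshes. On simplices such modes are produced by subdividing one element of a given mesh, or by moving the vertices of a uniform mesh arbitrarily little. We then prove matching upper and lower bounds for the growth rate. Without the velocity term, stability requires a penalty of size $h^{-3}$. With the usual displacement penalty and tensor-product elements, it requires a velocity penalty of size $h^{-1}$. Thus the term introduced in \cite{RW} cannot be removed, and its scaling cannot be weakened.

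Complex eigenvalues are expected for nonsymmetric discretizations \cite{KLV}, and have been seen in computations with the related Nitsche methods \cite{KMV}. However, a nonsymmetric matrix may well have real spectrum, and we know of no earlier instability theorem for these schemes. For elliptic problems, the lack of symmetry can cost one order of convergence in $L^2$ \cite{GR}, which is recovered with a penalty of size $h^{-3}$ \cite{RWG}. For waves, convergence itself is lost.

Our main tool is a trace. If the mesh is invariant under a quarter turn $R$ and the stiffness operator $A$ has real spectrum, then $\tr((R^{-1}-R)A^2)=0$. This trace compares the two senses of rotation, somewhat like Kolmogorov's cycle criterion for reversible Markov chains. It involves only the elements around the axis, and we show that it is nonzero for every degree. The velocity penalty is treated by a separate perturbation argument, which reduces to a property of the Bessel polynomials.

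Sections~\ref{sec:model}--\ref{sec:dg} present the problem, the notation and the methods. The stability results are stated and proved in Section~\ref{sec:stab}, and divergence is proved in Section~\ref{sec:err}. Two appendices contain the proofs of the auxiliary lemmas.

\medskip
{\sc Notation.} We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm. The notation $x\lesssim y$ means $x\le Cy$, and $x\approx y$ means $x\lesssim y\lesssim x$. Constants may depend on the degree $k$, the symmetry parameter $\theta$, the material and the regularity constants of the meshes. They never depend on $h$, and they depend on the penalty parameters only where these are said to be fixed.

\section{Continuous problem}\label{sec:model}

Let $\Omega\subset\R^d$, $d=2,3$, be a bounded Lipschitz polyhedron whose boundary is split into $\Gamma_D$, of positive measure, and $\Gamma_N$. We also allow periodic boundary conditions, that is, the torus $\Omega=\R^d/\Z^d$. The medium is homogeneous and isotropic, with density normalized to one and arbitrary Lam\'e constants $\lambda,\mu>0$. With $\varepsilon(u)=(\nabla u+\nabla u^\top)/2$ and
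\[
\sigma(u)=\calD\varepsilon(u)=2\mu\,\varepsilon(u)+\lambda\tr\varepsilon(u)\,I,
\]
the displacement solves
\begin{equation}\label{eq:pde}
u_{tt}-\nabla\cdot\sigma(u)=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\Gamma_D,\qquad \sigma(u)n=g\ \text{ on }\Gamma_N,
\end{equation}
for $0<t\le T$, with $u(0)=u_0$ and $u_t(0)=u_1$. We assume that $u_0\in H^1(\Omega)^d$ vanishes on $\Gamma_D$, and that $u_1\in L^2(\Omega)^d$, $f\in L^2(0,T;L^2(\Omega)^d)$ and $g\in C^1([0,T];L^2(\Gamma_N)^d)$. The energy $\|u_t\|^2+(\sigma(u),\varepsilon(u))$ is then bounded on $[0,T]$, and it is constant if $f=g=0$.

\section{Notation and discrete technical tools}\label{sec:tools}

\noindent{\bf Mesh partitions.} A family $\{\Th\}$ of meshes of simplices, or of quadrilaterals or hexahedra, is called \emph{admissible} if it is conforming and shape-regular, respects the splitting of $\partial\Omega$, and has element diameters $h_K\approx h$. The diameter of a face $F$ is $h_F$. We denote by $\langle\cdot,\cdot\rangle$ the sum of the $L^2$ products over all interior and Dirichlet faces.

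\medskip\noindent{\bf Trace operators.} Let $v\odot n=(vn^\top+nv^\top)/2$. On a face shared by $K^+$ and $K^-$, with outward normals $n^\pm$, we set $\jump v=v^+\odot n^++v^-\odot n^-$ and $\{\sigma\}=(\sigma^++\sigma^-)/2$. On the boundary, $\jump v=v\odot n$ and $\{\sigma\}=\sigma$.

\medskip\noindent{\bf Finite element spaces.} For $k\ge1$, $V_h$ is the space of discontinuous vector fields whose components belong, on the reference element, to $\mathbb P^k$ for simplices and to $\mathbb Q^k$ otherwise. With derivatives taken elementwise, put
\[
e(w,v)=(\sigma(w),\varepsilon(v)),\qquad b(w,v)=\langle\{\sigma(w)\},\jump v\rangle,\qquad j(w,v)=\langle h_F^{-1}\calD\jump w,\jump v\rangle .
\]

\noindent{\bf Technical tools.} The usual trace and inverse inequalities give, on $V_h$,
\begin{equation}\label{eq:inv}
|b(w,v)|\lesssim e(w,w)^{1/2}j(v,v)^{1/2},\qquad e(v,v)+j(v,v)\lesssim h^{-2}\|v\|^2 .
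\end{equation}
We also use three classical facts.
\begin{enumerate}[(T1)]
\item The trace of a trace class operator is the sum of its eigenvalues, counted with algebraic multiplicity (Lidskii's theorem \cite{Simon}).
\item If $\Lambda$ is an isolated point of the spectrum of a bounded operator $A$, then a given neighbourhood of $\Lambda$ meets the spectrum of every operator close enough to $A$ in norm \cite{Kato}.
\item Let $L_m$ be the Legendre polynomial of degree $m\ge1$. All zeros of the Bessel polynomial
\[
y_m(x)=\sum_{n=0}^m\frac{(m+n)!}{2^n\,n!\,(m-n)!}\,x^n=\sum_{n=0}^mL_m^{(n)}(1)\,x^n
\]
have negative real part \cite{Grosswald}.
\end{enumerate}

\section{Discontinuous Galerkin approximations}\label{sec:dg}

Let $\theta\in\R$, $\eta>0$ and $\tau\ge0$, and set $a_0(w,v)=e(w,v)-b(w,v)+\theta\,b(v,w)$. The semidiscrete solution $u^h(t)\in V_h$ satisfies
\begin{equation}\label{eq:dg}
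(u^h_{tt},v)+a_0(u^h,v)+\eta\,j(u^h+\tau u^h_t,v)=(f,v)+(g,v)_{\Gamma_N}\qquad\forall\,v\in V_h .
\end{equation}
Its initial values are the $L^2$ projections of $u_0$ and $u_1$. The choices $\theta=-1,0,1$ give SIP, IIP and NIP. For $\tau=0$ these are the methods of \cite{AAMQ}, where $\eta$ is written ${\bf c}_{00}k^2$. A fixed $\tau>0$ gives a velocity penalty of size $h_F^{-1}$, as in \cite{RW,AMQR}. The energy norm is
\[
\en{u^h}^2=\|u^h_t\|^2+e(u^h,u^h)+\eta\,j(u^h,u^h).
\]
We call the method \emph{stable} on a family of meshes if, for $f=g=0$, all solutions satisfy $\en{u^h(t)}\le C\en{u^h(0)}$ on $[0,T]$ with $C$ independent of $h$.

Define operators on $V_h$ by $(A_0w,v)=a_0(w,v)$, $(Jw,v)=j(w,v)$ and $A=A_0+\eta J$. The block $A_{K'K}$, which maps fields on $K$ to fields on $K'$, vanishes unless the two elements coincide or share a face. Its norm is $\lesssim(1+\eta)h_K^{-2}$, and for $K\ne K'$ it depends only on these two elements.

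The homogeneous scheme has a solution $e^{st}U\ne0$ exactly when $s^2+A_0+\eta(1+\tau s)J$ is singular. The \emph{growth rate} is
\begin{equation}\label{eq:gamma}
\gamma_h=\max\{\Re s:\ \det(s^2+A_0+\eta(1+\tau s)J)=0\}.
\end{equation}
Stability implies $\sup_h\gamma_h<\infty$. If $\tau=0$, each nonzero eigenvalue $\Lambda$ of $A$ yields $s=\pm i\sqrt\Lambda$, so that
\begin{equation}\label{eq:sqrt}
\gamma_h\ge|\Im\sqrt\Lambda|\ge\frac{|\Im\Lambda|}{2|\Lambda|^{1/2}} .
\end{equation}

\section{Stability}\label{sec:stab}

We first state and discuss the results, and then give the proofs. The first theorem holds on any domain and for any of the boundary conditions above.

\begin{theorem}[Instability]\label{th:local}
Fix $\theta\ne-1$, $k\ge1$, $\eta>0$ and $\tau=0$. Take any admissible family of simplicial meshes, and one element $K_h$ of each mesh. Then $K_h$ can be subdivided into a bounded number of simplices, with no new vertex on $\partial K_h$, so that the new family is admissible and $A$ has an eigenvalue with
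\begin{equation}\label{eq:eig}
|\Im\Lambda_h|\approx|\Lambda_h|\approx h^{-2}.
\end{equation}
In particular $\gamma_h\gtrsim h^{-1}$. There is $\epsilon>0$ such that this remains true when the new vertices are moved arbitrarily by at most $\epsilon h$.
\end{theorem}

The next three results describe the dependence on the penalties. In all of them, $\eta_0$ is a sufficiently large constant.

\begin{proposition}[Upper bound]\label{pr:upper}
On every admissible family, for $\eta\ge\eta_0$, $\tau\ge0$ and $f=g=0$,
\[
\en{u^h(t)}\lesssim\exp\Big(Ct\min\Big\{\frac1{h\sqrt\eta},\frac1{\eta\tau}\Big\}\Big)\en{u^h(0)},\qquad t\ge0 .
\]
\end{proposition}

\begin{theorem}[Sharpness without velocity penalty]\label{th:eta}
Let $\theta\ne-1$, $k\ge1$ and $\tau=0$. For each of the two element types there is an admissible family of meshes of the torus on which
\[
\gamma_h\approx\frac1{h\sqrt\eta}\qquad\text{for all }\eta\ge\eta_0 .
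\]
For any fixed $\eta>0$ there is also such a family with $\gamma_h\gtrsim h^{-1}$. The simplicial meshes can be taken to be arbitrarily small perturbations, relative to $h$, of a uniform mesh.
\end{theorem}

\begin{theorem}[Sharpness with velocity penalty]\label{th:tau}
Let $\theta\ge0$, which includes NIP and IIP, and let $k\ge1$. There is an admissible family of Cartesian meshes of the torus on which
\[
\gamma_h\gtrsim\frac{\tau}{\eta\,(h^2+\tau^2)}\qquad\text{for all }\eta\ge\eta_0,\ \tau>0 .
\]
In particular $\gamma_h\approx1/(\eta\tau)$ for $\tau\ge h$. If $k\ge2$, uniform grids of squares or cubes, with an even number of elements in each direction, have this property.
\end{theorem}

\begin{corollary}[Stability thresholds]\label{co:iff}
Let $\Omega$ be the torus.
\begin{enumerate}[(i)]
\item Let $\theta\ne-1$, $\tau=0$ and $\eta=\eta(h)\ge\eta_0$. For either element type, the method is stable on all admissible families if and only if $\liminf_{h\to0}h^2\eta(h)>0$.
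\item Let $\theta\ge0$, let $\eta\ge\eta_0$ be fixed, and let $\tau=\tau(h)\ge0$. The $\mathbb Q^k$ method is stable on all admissible families if and only if $\liminf_{h\to0}\tau(h)>0$.
\end{enumerate}
\end{corollary}

Some comments are in order.
\begin{enumerate}
\item Both thresholds destroy the usual time step restriction. We have $\tr J\approx h^{-2}\dim V_h$, and the roots in \eqref{eq:gamma} add up to $-\eta\tau\tr J$. So one root has modulus $\gtrsim\eta\tau h^{-2}$. If $\tau=0$ and $\eta\ge\eta_0$, the trace of $A$ likewise yields a root of modulus $\gtrsim\sqrt\eta/h$. In both parts of the corollary, stability thus forces a root with $|s|\gtrsim h^{-2}$, and a fully explicit integrator needs $\Delta t\lesssim h^2$. This agrees with the severe restriction observed in \cite{AAMQ}.
\item We do not claim that every mesh is unstable. In particular, we do not decide the case $\tau=0$ on exactly uniform Cartesian grids, which were used in \cite{AAMQ}. The subdivision in Theorem~\ref{th:local} may enlarge the quasi-uniformity constant by a large fixed factor; Theorem~\ref{th:eta} shows that such grading is not needed for instability.
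\end{enumerate}

We now introduce the configuration behind Theorems~\ref{th:local} and~\ref{th:eta}. Let $Q$ be the rotation by $\pi/2$ in the $(x_1,x_2)$ plane, and let $(Rv)(x)=Qv(Q^{-1}x)$. On a $Q$-invariant mesh, $R$ is orthogonal and, by isotropy, commutes with $A$. For $p=(r_0,r_1,\varphi)\in(0,\infty)^2\times(0,\pi/2)$ set
\[
X_0=r_0e_1,\qquad X_1=r_1(\cos\varphi\,e_1+\sin\varphi\,e_2),\qquad X_{i+2}=QX_i\quad(i\in\Z/8\Z).
\]
Let $K_i$ be the simplex, or the parallelepiped, spanned at the origin by $X_i$, $X_{i+1}$ and, if $d=3$, by $e_3$. We call $K_0,\dots,K_7$ a \emph{wheel}. Let $A_{\rm w}$ consist of the blocks of $A$ between distinct elements of the wheel, and put
\[
\Theta(p)=\tr\big((R^{-1}-R)A_{\rm w}^2\big).
\]
The following two lemmas are proved in Appendices~\ref{app:wheel} and~\ref{app:pert}.

\begin{lemma}\label{le:wheel}
For $k\ge1$, $d=2,3$ and both element types,
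\[
\Theta=(1+\theta)\big(\eta\,\Theta_1+(1-\theta)\Theta_0\big),
\]
where $\Theta_0,\Theta_1$ do not depend on $\theta,\eta$, and $\Theta_1(p)\ne0$ for almost every $p$. For each $\theta\ne-1$ and $\eta>0$, also $\Theta(p)\ne0$ for almost every $p$.
\end{lemma}

\begin{lemma}\label{le:pert}
Let $A_0$ and $J$ be fixed real matrices, with $J$ symmetric positive semidefinite, and let $J^+$ be its pseudoinverse. Suppose that the compression of $A_0$ to $\ker J$ is symmetric and has an eigenvalue $\omega_0^2>0$, with eigenspace $E$ and orthogonal projection $\Pi_E$. Suppose that
\[
Z=-\Pi_EA_0J^+A_0|_E
\]
has an eigenvalue $z>0$. Then there are $c,\eta_0>0$ such that, for all $\eta\ge\eta_0$ and $\tau>0$, the matrix $s^2+A_0+\eta(1+\tau s)J$ is singular for some $s$ with $\Re s\ge c\,\tau/(\eta(1+\tau^2))$.
\end{lemma}

\subsection{Proof of Proposition~\ref{pr:upper}}

Write $u=u^h$, and let $\mathcal E_\beta=\en u^2+2\beta\,b(u,u)$ for $\beta\in\{-1,\theta\}$. By \eqref{eq:inv}, $\mathcal E_\beta\approx\en u^2$ when $\eta\ge\eta_0$. Taking $v=u_t$ in \eqref{eq:dg} gives
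\[
\tfrac12\mathcal E_\beta'=(1+\beta)\,b(u,u_t)+(\beta-\theta)\,b(u_t,u)-\eta\tau\,j(u_t,u_t).
\]
For $\beta=-1$ we use $|b(u_t,u)|\lesssim h^{-1}\|u_t\|\,j(u,u)^{1/2}$ and obtain $\mathcal E_{-1}'\le C\mathcal E_{-1}/(h\sqrt\eta)$. For $\beta=\theta$ and $\tau>0$, Young's inequality gives
\[
(1+\theta)\,b(u,u_t)\le\eta\tau\,j(u_t,u_t)+\frac C{\eta\tau}\,e(u,u),
\]
so $\mathcal E_\theta'\le C\mathcal E_\theta/(\eta\tau)$. Gronwall's lemma concludes the proof. \qed

\subsection{Meshes containing a wheel}

Let $p_*=(1,\sqrt2,\pi/4)$. For $p$ near $p_*$ we define three conforming, $Q$-invariant meshes of $\R^d$.

\medskip\noindent{\bf The periodic simplicial mesh $\calM_1$.} Start from the uniform ``Union Jack'' mesh. The vertices of each of its simplices are visited by starting at a point of $2\Z^2$ if $d=2$, or of $2\Z^3+e_3$ if $d=3$, and making one step $\pm e_i$ in each coordinate direction, in some order. Move the vertices $X_i(p_*)+8\Z^d$ to $X_i(p)+8\Z^d$.

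\medskip\noindent{\bf The periodic quadrilateral or hexahedral mesh $\calM_2$.} Split each triangle of the planar mesh $\calM_1$ into three convex quadrilaterals by joining its barycentre to one point of each side. On the sides $[0,X_i]$ and their translates by $8\Z^2$ this point is $X_i/3$ or its translate. On all other sides it is the midpoint. The eight quadrilaterals at the origin are then parallelograms. For $d=3$, extrude this mesh in layers of unit height.

\medskip\noindent{\bf The graded simplicial mesh $\calM_3$.} Let $B$ be the union of the simplicial wheel for $p_*$ and, if $d=3$, of its mirror image in $\{x_3=0\}$. Thus $B$ is a triangulated square or octahedron. Order the vertices $v_1,\dots,v_d$ of each simplex of $\partial B$ as follows: first $\pm e_3$ if $d=3$, then the $X_i$ with even index, then the one with odd index. The simplices
\[
[v_1,\dots,v_l,2v_l,\dots,2v_d],\qquad l=1,\dots,d,
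\]
triangulate the shell between $B$ and $2B$. Take $B$, this shell and its dilates by $2^n$, $n\ge1$. Then move the eight vertices $X_i(p_*)$ to $X_i(p)$.

\medskip
On $\calM_1$ and $\calM_2$ we let $A$ act on the finite-dimensional space of $8\Z^d$-periodic discrete fields. On $\calM_3$ it acts on the square integrable discrete fields. There it is of trace class, because the $n$th shell contributes a bounded number of blocks of norm $O(4^{-n})$.

\begin{lemma}\label{le:trace}
On each of these meshes, $\tr((R^{-1}-R)A^2)$ is a positive integer multiple of $\Theta(p')$. Here $p'=p$ for $\calM_1$ and $\calM_3$, and $p'=(r_0/3,r_1/3,\varphi)$ for $\calM_2$.
\end{lemma}

\begin{proof}
The traces of $R^{\mp1}A^2$ are sums over chains of elements $K,K',Q^{\pm1}K$ in which consecutive elements coincide or share a face. Which chains exist is a combinatorial question, so we decide it for $p=p_*$. Call the fixed set of a quarter turn its axis; it is a point if $d=2$. In the periodic case a chain lifts to $\R^d$, with $Q$ replaced by the quarter turn about an axis through $8\Z^2$ or $(4,4)+8\Z^2$.

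Four mirror hyperplanes of the mesh pass through each axis. They cut no element and bound eight sectors. The sectors of $K$ and of its rotated image meet only on the axis. So $K'$ lies in the sector between them and has a face on each wall of that sector. If $K'$ is a simplex, these two faces meet in a vertex ($d=2$) or an edge ($d=3$) on the axis. The same is true in $\calM_2$, since the only sides of a quadrilateral that can lie on a wall are the two that meet at a vertex of its parent triangle.

Hence every chain lies in a ring of eight elements around a vertex or an edge on an axis, and the trace is the sum of the corresponding traces over these rings. A ring whose vertices have not been moved contributes zero, because a mirror symmetry commutes with its blocks and conjugates $R$ to $R^{-1}$. By construction, the other rings are the wheel with parameter $p'$ and, if $d=3$, its mirror image in $\{x_3=0\}$ or its vertical translates. Each contributes $\Theta(p')$.
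\end{proof}

\subsection{Proof of Theorem~\ref{th:eta}}

Consider $\calM_1$ or $\calM_2$. The commuting operators $R$ and $A$ can be triangularized simultaneously over $\mathbb C$, with diagonal entries $\varrho_i$ and $\Lambda_i$, where $|\varrho_i|=1$. The trace in Lemma~\ref{le:trace} is real and equals $\sum_i(\bar\varrho_i-\varrho_i)\Lambda_i^2$. Taking real parts, and using $|\Lambda_i|\lesssim1+\eta$, we get
\[
|\Theta(p')|\le4\sum_i|\Lambda_i|\,|\Im\Lambda_i|\lesssim(1+\eta)\max_i|\Im\Lambda_i| .
\]
Now fill the unit torus with $n^d$ scaled copies of the period cell, where $n=\lceil1/h\rceil$. The periodic eigenfunctions remain eigenfunctions, with eigenvalues $(8n)^2\Lambda_i$. By \eqref{eq:sqrt},
\[
\gamma_h\gtrsim h^{-1}(1+\eta)^{-3/2}\,|\Theta(p')| .
\]
By Lemma~\ref{le:wheel} we can choose $p$ arbitrarily close to $p_*$ with $\Theta_1(p')\ne0$. Then $|\Theta(p')|\gtrsim\eta$ for $\eta\ge\eta_0$, which gives the lower bound $\gamma_h\gtrsim1/(h\sqrt\eta)$. The upper bound follows from Proposition~\ref{pr:upper}. For a fixed $\eta>0$, choose $p$ with $\Theta(p')\neq0$ instead. \qed

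\subsection{Proof of Theorem~\ref{th:local}}\label{sec:prooflocal}

\noindent{\bf Step 1: a nonreal eigenvalue on $\calM_3$.} Fix $p$ near $p_*$ with $\Theta(p)\ne0$, and denote the operator on $\calM_3$ by $A_\infty$. Suppose that all its eigenvalues are real. By (T1), the trace of $A_\infty^2$ on each eigenspace of $R$ is then real, so $\tr((R^{-1}-R)A_\infty^2)$ is purely imaginary. It is also real, hence zero, which contradicts Lemma~\ref{le:trace}. So $A_\infty$ has a nonreal eigenvalue $\Lambda_*$. It is isolated, because $A_\infty$ is compact.

\medskip\noindent{\bf Step 2: the subdivision.} Let $x_h$ be the barycentre of $K_h$, and choose $r\approx h$ such that $B_h=x_h+rB$ lies in the interior of $K_h$. We claim that the region between $\partial B_h$ and $\partial K_h$ has a uniformly shape-regular triangulation with a bounded number of elements, which leaves $\partial K_h$ undivided and agrees with the given triangulation of $\partial B_h$.

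Indeed, the upper faces of the convex hull of $(K_h\times\{0\})\cup(B_h\times\{1\})$ project to a subdivision of $K_h$ into convex cells. One cell is $B_h$, and $\partial K_h$ is undivided. Triangulate the cells not contained in $B_h\cup\partial K_h$ in order of increasing dimension, by coning from a relative interior point. This triangulation remains valid when the vertices of $K_h$ are moved slightly. After normalization, the possible elements $K_h$ lie in a compact set of nondegenerate simplices. So finitely many such constructions suffice, which proves the claim.

For $N\ge1$ let $\calM^N$ be the part of $\calM_3$ inside $2^NB$. Fill $B_h$ with $x_h+\delta\calM^N$, where $\delta=2^{-N}r$. The resulting meshes are conforming and shape-regular uniformly in $N$. For fixed $N$ they form an admissible family.

\medskip\noindent{\bf Step 3: perturbation.} Pass to the variable $y=(x-x_h)/\delta$, and let $\widetilde A=\delta^2A$ be the operator on the rescaled mesh. Extend $\widetilde A$ and $A_\infty$ to $L^2(\R^d)^d$ by zero on the orthogonal complements of their discrete spaces. Their blocks within $\calM^N$ coincide. All other blocks of either operator involve only elements of diameter $\gtrsim2^N$, and each row and column contains a bounded number of blocks. Therefore
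\begin{equation}\label{eq:close}
\|\widetilde A-A_\infty\|+\|\widetilde A\,\Pi_1\|\le C4^{-N},
\end{equation}
where $\Pi_1$ is the restriction to the elements outside $\calM^N$, and $C$ is independent of $h$ and $N$. By (T2) we can fix $N$ so large that $\widetilde A$ has an eigenvalue $\widetilde\Lambda$ with $|\widetilde\Lambda-\Lambda_*|\le|\Im\Lambda_*|/2$, and that $C4^{-N}\le|\Lambda_*|/4$. Then $\Lambda_h=\delta^{-2}\widetilde\Lambda$ satisfies \eqref{eq:eig}, and \eqref{eq:sqrt} gives $\gamma_h\gtrsim h^{-1}$.

Finally, in elementwise orthonormal bases the blocks of $\widetilde A$ depend continuously on the vertices, uniformly in $h$. Moving the new vertices by $\epsilon h$ thus adds a perturbation whose norm tends to zero with $\epsilon$, and (T2) still applies. \qed

\subsection{Proof of Theorem~\ref{th:tau}}

We apply Lemma~\ref{le:pert} on one fixed periodic Cartesian mesh. It has nodes $\xi_i$ in the direction $x_1$ and uniform spacing in the other directions. The space $\ker J$ consists of the continuous fields, and $a_0$ is symmetric on it. For functions of one variable we write $[v]_i=v(\xi_i^-)-v(\xi_i^+)$, and $\{v\}_i$ for the mean of the two limits. Sums and integrals extend over one period.

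\medskip\noindent{\bf Step 1: a one-dimensional mode.} We construct $\omega>0$, a continuous periodic piecewise polynomial $u$ of degree $k$, and numbers $t_i$ such that
\begin{equation}\label{eq:flux}
\int(u'v'-\omega^2uv)=\sum_it_i[v]_i,\qquad 0<\frac{t_i}{\{u'\}_i}<1,
\end{equation}
for all periodic, possibly discontinuous, piecewise polynomials $v$ of degree $k$. In particular, $u$ is an eigenfunction of the conforming one-dimensional method.

For $k=1$, take intervals of alternating lengths $6$ and $1$. Let $u$ equal $1$ and $-1$ alternately on the short ones, and let $\omega^2=2/9$. Direct integration gives \eqref{eq:flux} with $t_i=\pm1/9$ and $\{u'\}_i=\pm1/6$, with equal signs. The function $u$ is odd about the midpoints of the long intervals and even about those of the short ones. These parities determine it up to a factor.

For $k\ge2$, take the odd integers as nodes and put $m=k+1$. By (T3), the argument of $y_m(ix)$ varies continuously from $0$ to $m\pi/2>\pi$ as $x$ runs over $[0,\infty)$. So there is $\omega>0$ for which $Y=y_m(i/\omega)$ is real and negative. On $[-1,1]$ define
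\[
u=\sum_{n\ge0}(-1)^n\omega^{-2n-2}L_m^{(2n+1)} .
\]
(Explicit local solutions of this kind are familiar from dispersion analysis \cite{Ainsworth}.) Then
\[
u''+\omega^2u=L_m',\qquad u(1)=\omega^{-1}\Im Y=0,\qquad u'(1)=1-\Re Y=1+|Y| .
\]
Since $L_m$ is orthogonal to $v'$ for $v\in\mathbb P^k$, integration by parts gives
\[
\int_{-1}^1(u'v'-\omega^2uv)=\big[(u'-L_m)v\big]_{-1}^1 .
\]
The function $u$ has the parity of $k$, and we extend it by odd reflection at the nodes. The flux $u'-L_m$ is then extended evenly, so it is continuous. This gives \eqref{eq:flux} with $t_i/\{u'\}_i=|Y|/(1+|Y|)$ and period $4$.

Again, $u$ is up to a factor the only conforming eigenfunction for $\omega^2$ with these parities. If $v$ is another one, then $v''+\omega^2v$ has degree at most $k$, has the parity of $k$, and is orthogonal to $(1-x^2)\mathbb P^{k-2}$. So it is a multiple of $L_{k+1}'$, and $v\mapsto v''+\omega^2v$ is injective on polynomials.

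\medskip\noindent{\bf Step 2: the pressure wave.} Put $U=u(x_1)e_1$, $M=\lambda+2\mu$ and $\omega_0^2=M\omega^2$. For a discrete field $V$, let $v(x_1)$ be the mean of $V_1$ over the transverse variables. We divide all integrals by the transverse measure of the cell. The stress $\sigma(U)$ is diagonal and depends only on $x_1$. Hence, for $l\ge2$, the volume terms $\lambda u'\partial_lV_l$ in $a_0(U,V)$ cancel the terms on the faces normal to $e_l$. By \eqref{eq:flux},
\begin{equation}\label{eq:res}
a_0(U,V)-\omega_0^2(U,V)=M\sum_i(t_i-\{u'\}_i)[v]_i .
\end{equation}
So $U$ belongs to the eigenspace $E$ of Lemma~\ref{le:pert}. For the same reason, $E$ contains $\tilde u(x_1)e_1$ for every conforming one-dimensional eigenfunction $\tilde u$ with eigenvalue $\omega^2$. Conversely, if $V\in E$, testing with continuous fields $\phi(x_1)e_1$ shows that $v$ is such an eigenfunction or zero. Thus the orthogonal projection $V\mapsto v(x_1)e_1$ maps $E$ into itself.

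Let $h_F$ be the common diameter of the faces normal to $e_1$. Choose a periodic piecewise linear $w$ with $[w]_i=h_F(t_i-\{u'\}_i)$, and set $W=w(x_1)e_1$. By \eqref{eq:res}, $JW=A_0U-\omega_0^2U$. So $W$ differs from $J^+A_0U$ by a continuous field. For $V\in E$, the form $a_0(\cdot,V)-\omega_0^2(\cdot,V)$ vanishes on continuous fields, and $V$ is orthogonal to $J^+A_0U$. Consequently,
\begin{equation}\label{eq:Z}
-(ZU,V)=a_0(W,V)-\omega_0^2(W,V)=M\Big(\int(w'v'-\omega^2wv)+\theta\sum_i[w]_i\{v'\}_i\Big).
\end{equation}
Here the terms with $\partial_lV_l$, $l\ge2$, integrate to zero, because $V$ is continuous and periodic.

The right-hand side of \eqref{eq:Z} depends on $V$ only through $v$. Hence $ZU=\tilde u(x_1)e_1$, with $\tilde u$ in the one-dimensional eigenspace. Since $Z$ commutes with the reflections that preserve the mesh, $\tilde u$ has the parities of $u$. By Step~1, $ZU=zU$ for some real $z$. Taking $V=U$ in \eqref{eq:Z} and using \eqref{eq:flux} and $\theta\ge0$, we find
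\[
z\|U\|^2=Mh_F\sum_i(\{u'\}_i-t_i)\,(t_i+\theta\{u'\}_i)>0 .
\]

\noindent{\bf Step 3: scaling.} Fill the torus with copies of the period cell scaled by $\delta\approx h$. A root $\hat s$ on the fixed mesh with parameter $\hat\tau=\tau/\delta$ gives the root $s=\hat s/\delta$ in \eqref{eq:gamma}. Lemma~\ref{le:pert} yields the lower bound. The upper bound for $\tau\ge h$ is in Proposition~\ref{pr:upper}. \qed

\subsection{Proof of Corollary~\ref{co:iff}}

Both conditions are sufficient by Proposition~\ref{pr:upper}, and the first is necessary by Theorem~\ref{th:eta}. In (ii), suppose that $\tau(h)\to0$ along a sequence $h\to0$. If $\tau/h$ is bounded below, Theorem~\ref{th:tau} gives $\gamma_h\gtrsim1/\tau\to\infty$. Otherwise $\tau/h\to0$ along a subsequence. On $\calM_2$ the problem with $\hat\tau=0$ has a root with positive real part, and by continuity this root persists for small $\hat\tau$. After scaling, $\gamma_h\gtrsim1/h$. \qed

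\begin{remark}
Fix $\eta$ and $\tau/h$. The growth $e^{ct/h}$ on the periodic meshes then also occurs in a bounded domain, on a time interval independent of $h$, provided the mesh agrees with the periodic one on a fixed ball of radius $3r$. To see this, write the scheme as a first order system for $(u^h/h,u^h_t)$. Its generator has norm at most $C/h$ and couples only neighbours. Start from the periodic mode, set to zero on the elements outside the concentric ball of radius $2r$. On the ball of radius $r$, the first $n_0\approx r/h$ terms of the exponential series agree with those of the periodic problem. The remaining terms have relative size at most $\sum_{n\ge n_0}(Ct/h)^n/n!$, which is bounded uniformly in $h$ if $t$ is at most a small multiple of $r$.
\end{remark}

\section{Error analysis}\label{sec:err}

The unstable modes live on the scale of the mesh, and one might hope that smooth data do not excite them. The next result shows that almost all data do.

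\begin{theorem}[Divergence]\label{th:div}
Consider the meshes constructed in Theorem~\ref{th:local} for $h=2^{-n}$, where each $K_h$ contains a fixed point $x_0\in\Omega$. There are $c>0$ and a finite-dimensional space $\mathcal X\subset C_c^\infty(\Omega)^d$ with the following property. For all data $f,g,u_0,u_1$, each $t\in(0,T]$ and almost every $\phi\in\mathcal X$, the exact and discrete solutions with initial velocity $u_1+\phi$ satisfy
\[
\|u(t)-u^h(t)\|\ge e^{ct/h}\qquad\text{for all sufficiently small }h .
\]
\end{theorem}

\begin{proof}
We use the notation of Section~\ref{sec:prooflocal}, and extend the $L^2$ product bilinearly to complex fields.

\medskip\noindent{\bf Step 1: localization.} Let $\widetilde A^\top w=\widetilde\Lambda w$ with $\|w\|=1$. Let $\Pi_l$ be the restriction to the elements that cannot be reached from $\calM^N$ by crossing fewer than $l$ faces. Then $\widetilde\Lambda\,\Pi_{l+1}w=\Pi_{l+1}\widetilde A^\top\Pi_lw$. By \eqref{eq:close} and the choice of $N$, we have $\|\Pi_1\widetilde A^\top\|\le|\widetilde\Lambda|/2$. Hence $\|\Pi_lw\|\le2^{-l}$. It follows that, for some $\alpha>0$ and uniformly in $h$,
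\begin{equation}\label{eq:loc}
\int_{2^NB}|w|^2\ge\frac34,\qquad\int e^{\alpha|y|}|w|^2\,dy\le C .
\end{equation}

\noindent{\bf Step 2: a nonzero moment.} There are $m_0$ and $c_0>0$, independent of $h$, such that
\begin{equation}\label{eq:mom}
\max_{|\beta|\le m_0}\Big|\int y^\beta w\,dy\Big|\ge c_0 .
\end{equation}
Otherwise some sequence of these functions has all its moments tending to zero. By \eqref{eq:loc}, a subsequence converges weakly in $L^2(e^{\alpha|y|}dy)$, and all moments of the limit vanish. The Fourier transform of the limit is real analytic, so the limit is zero. But the restrictions to $2^NB$ lie in a fixed finite-dimensional space and therefore converge strongly. This contradicts \eqref{eq:loc}.

\medskip\noindent{\bf Step 3: conclusion.} Let $\chi\in C_c^\infty(\Omega)$ be supported in a small ball about $x_0$ and equal one near $x_0$, and set $\mathcal X=\chi\,[\mathbb P^{m_0}]^d$. Let $w_h(x)=\delta^{-d/2}w(y)$. Test with $\chi\,(x-x_h)^\beta e_l$ and use \eqref{eq:loc} and \eqref{eq:mom}. This shows that, for small $h$, the functional $\phi\mapsto(\phi,w_h)$ has norm $\gtrsim h^{m_0+d/2}$ on $\mathcal X$.

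Taking $v=w_h$ in \eqref{eq:dg} gives a scalar differential equation, with solution
\[
(u^h(t),w_h)=q_h+\frac{\sin(t\sqrt{\Lambda_h})}{\sqrt{\Lambda_h}}\,(\phi,w_h),
\]
where $q_h$ does not depend on $\phi$. By \eqref{eq:eig} and \eqref{eq:sqrt}, there is $c>0$ such that the linear part of this affine function of $\phi$ has norm at least $e^{3ct/h}$ for small $h$. In any fixed ball of $\mathcal X$, the set where $|(u^h(t),w_h)|\le e^{2ct/h}$ therefore has measure $O(e^{-ct/h})$. These measures are summable over $h=2^{-n}$. By the Borel--Cantelli lemma, for almost every $\phi$ we have $\|u^h(t)\|>e^{2ct/h}$ for all small $h$. Since $u(t)\in L^2(\Omega)^d$, the claim follows.
\end{proof}

\begin{remark}
The leap-frog scheme inherits the instability for \emph{every} $\Delta t>0$. Its amplification factors solve $\varrho+\varrho^{-1}=2-\Delta t^2\Lambda_h$. Let $\varrho=|\varrho|e^{i\psi}$ be a root with $|\varrho|\ge1$. Then
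\[
(|\varrho|-|\varrho|^{-1})\,|\sin\psi|=\Delta t^2|\Im\Lambda_h|,\qquad\sin^2\psi\le\frac{|\varrho-1|^2}{|\varrho|}=\Delta t^2|\Lambda_h| .
\]
By \eqref{eq:eig}, $|\varrho|\ge1+c\,\Delta t/h$.
\end{remark}

\appendix
\section{Proof of Lemma~\ref{le:wheel}}\label{app:wheel}

\noindent{\bf Step 1: the blocks.} Let $F_i$ be the face between $K_{i-1}$ and $K_i$. Its unit normal pointing into $K_i$ is $n_i=QX_i/|X_i|$, and its diameter is $h_i=(|X_i|^2+d-2)^{1/2}$. For vectors $n,m$ put
\[
\Gamma(n,m)=\lambda\,nm^\top+\mu\,mn^\top+\mu(m\cdot n)I,\qquad\Gamma_{il}=\Gamma(n_i,n_l).
\]
Then $\Gamma(n,m)^\top=\Gamma(m,n)$, and $\sigma(\phi q)n=\Gamma(n,\nabla\phi)q$ for a scalar function $\phi$ and a constant vector $q$. Define operators from fields $w$ on $K_{i-1}$ to fields $v$ on $K_i$ by
\[
(P_iw,v)=\int_{F_i}\sigma(w)n_i\cdot v,\qquad(P_i'w,v)=\int_{F_i}w\cdot\sigma(v)n_i,\qquad(G_iw,v)=\int_{F_i}\Gamma_{ii}w\cdot v .
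\]
The blocks of $A$ and of $A^\top$ from $K_{i-1}$ to $K_i$ are, respectively,
\[
\tfrac12(P_i+\theta P_i')-\eta h_i^{-1}G_i\qquad\text{and}\qquad-\tfrac12(\theta P_i+P_i')-\eta h_i^{-1}G_i .
\]
By transposition, $\Theta=\tr R^{-1}(A_{\rm w}^2-(A_{\rm w}^\top)^2)$. The eight chains $K_i,K_{i+1},K_{i+2}$ contribute equally, by rotational invariance and cyclicity of the trace. Expanding the products gives the formula in the lemma, with
\begin{align*}
\Theta_0&=2\tr R^{-1}(P_2P_1-P_2'P_1'),\\
\Theta_1&=-4\tr R^{-1}\big(h_2^{-1}G_2(P_1+P_1')+h_1^{-1}(P_2+P_2')G_1\big).
\end{align*}
These are real analytic functions of $p$ on a connected set. It thus suffices to show that $\eta\Theta_1+(1-\theta)\Theta_0$ does not vanish identically, for any $\theta$ and any $\eta>0$. The choice $\theta=1$ then covers $\Theta_1$.

\medskip\noindent{\bf Step 2: reference coordinates.} Parametrize each $K_i$ over the unit simplex or cube $\widehat K$ by $x=y_0X_{\rm even}+y_1X_{\rm odd}+y_2e_3$, omitting $y_2$ if $d=2$. On the scalar polynomial space of $\widehat K$, with its $L^2$ product, let $\partial=\partial/\partial y_0$, and define symmetric operators by
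\[
(E_0\phi,\psi)=\int_{\{y_1=0\}}\phi\psi,\qquad(E_1\phi,\psi)=\int_{\{y_0=0\}}\phi\psi .
\]
Write $\mathsf s=\sin\varphi$ and $\mathsf c=\cos\varphi$. On $K_0$, $K_1$ and $K_2$, the gradient $\nabla y_0$ equals $-n_1/(r_0\mathsf s)$, $n_1/(r_0\mathsf c)$ and $-n_3/(r_0\mathsf s)$, respectively. The gradients of $y_1$ and $y_2$ do not depend on $r_0$.

Each operator of Step~1 carries the quotient of a face Jacobian and an element Jacobian. The product of these quotients for $F_1$ and $F_2$ is $(r_0r_1\mathsf{sc})^{-1}$. We drop this common factor from $\Theta_0$ and $\Theta_1$. Then $R=I\otimes Q$, $G_1=E_1\otimes\Gamma_{11}$ and $G_2=E_0\otimes\Gamma_{22}$. Up to terms independent of $r_0$,
\begin{align*}
P_1&=-(r_0\mathsf s)^{-1}E_1\partial\otimes\Gamma_{11},&P_1'&=(r_0\mathsf c)^{-1}\partial^\top E_1\otimes\Gamma_{11},\\
P_2&=(r_0\mathsf c)^{-1}E_0\partial\otimes\Gamma_{21},&P_2'&=-(r_0\mathsf s)^{-1}\partial^\top E_0\otimes\Gamma_{32}.
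\end{align*}
The following numbers do not depend on $p$:
\[
\kappa=\tr(E_0E_1\partial)=\tr(E_0\partial^\top E_1),\qquad\kappa'=\tr(E_0\partial E_1\partial)=\tr(\partial^\top E_0\partial^\top E_1).
\]
We show in Step~4 that $\kappa<0$. We have $\tr(Q^{-1}nm^\top)=Qm\cdot n$, $Qn_i=n_{i+2}$, $n_1\cdot n_2=\mathsf s$ and $n_2\cdot n_3=\mathsf c$. Hence
\[
\tr(Q^{-1}\Gamma_{22}\Gamma_{11})=(d-2)\mu^2+(\lambda+\mu)^2\mathsf{sc}.
\]
For fixed $r_1$ and $\varphi$ it follows that
\begin{equation}\label{eq:Th1}
\Theta_1=\frac1{h_2}\Big(\frac{\alpha_1}{r_0}+\alpha_2\Big)+\frac{\alpha_3}{r_0}+\alpha_4,\qquad
\alpha_1=4\kappa\,\frac{\mathsf c-\mathsf s}{\mathsf{sc}}\big((d-2)\mu^2+(\lambda+\mu)^2\mathsf{sc}\big),
\end{equation}
with all $\alpha_l$ independent of $r_0$. Moreover, $\Theta_0$ is a polynomial of degree at most two in $1/r_0$, and its coefficient of $r_0^{-2}$ is
\begin{equation}\label{eq:Th0}
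-\frac{2\kappa'}{\mathsf{sc}}\,\tr\big(Q^{-1}(\Gamma_{21}-\Gamma_{32})\Gamma_{11}\big).
\end{equation}

\noindent{\bf Step 3: no cancellation.} Let $d=3$ and $\varphi\ne\pi/4$. Then $\alpha_1\ne0$ and $h_2=(r_0^2+1)^{1/2}$. So $\Theta_1$ is not a rational function of $r_0$, whereas $\Theta_0$ is. Hence $\eta\Theta_1+(1-\theta)\Theta_0$ is not identically zero.

Let $d=2$, so that $h_2=r_0$. For any matrix $\Gamma$,
\[
\tr(Q^{-1}\Gamma\,\Gamma_{11})=\mu\tr(Q^{-1}\Gamma)+(\lambda+\mu)\,n_3\cdot\Gamma n_1 .
\]
We compute
\[
\tr(Q^{-1}\Gamma_{21})=(\lambda-\mu)\mathsf c,\quad n_3\cdot\Gamma_{21}n_1=\lambda\mathsf c,\quad
\tr(Q^{-1}\Gamma_{32})=(\lambda-\mu)\mathsf s,\quad n_3\cdot\Gamma_{32}n_1=\lambda\mathsf s .
\]
By \eqref{eq:Th1} and \eqref{eq:Th0}, the coefficient of $r_0^{-2}$ in $\eta\Theta_1+(1-\theta)\Theta_0$ is
\[
(\mathsf c-\mathsf s)\Big(4\eta\kappa(\lambda+\mu)^2-\frac{2(1-\theta)\kappa'(\lambda^2+2\lambda\mu-\mu^2)}{\mathsf{sc}}\Big).
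\]
The first term in the bracket is a nonzero constant. The second is either zero or a nonconstant function of $\varphi$. So the coefficient does not vanish identically.

\medskip\noindent{\bf Step 4: $\kappa<0$.} Let $p_m$ be the orthonormal polynomials on $(0,1)$ for the weight $(1-\xi)^\beta$, $\beta\ge0$. Their zeros lie in $(0,1)$, so
\begin{equation}\label{eq:sign}
p_m(0)\,p_m'(0)<0\qquad\text{for }m\ge1 .
\end{equation}
On the cube the operators are tensor products, and with $\beta=0$ we get
\[
\kappa=(k+1)^{d-2}\Big(\sum_{m\le k}p_m(0)p_m'(0)\Big)\Big(\sum_{m\le k}p_m(0)^2\Big)<0 .
\]

On simplices we use the orthogonal decomposition of Dubiner \cite{Dubiner}. Consider first $\mathbb P^n$ on the triangle, with the weight $(1-y_0-y_1)^\beta$ inserted in all integrals, and let $\kappa(n,\beta)$ be the corresponding trace. With $\xi=y_0/(1-y_1)$, the space $\mathbb P^n$ is the orthogonal sum of the spaces
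\[
S_m=p_m(\xi)\,(1-y_1)^m\,\mathbb P^{n-m}(y_1),\qquad0\le m\le n .
\]
Let $\ell_m\in\mathbb P^n$ represent the functional $\phi\mapsto\int_0^1\phi(y_0,0)\,p_m(y_0)(1-y_0)^\beta dy_0$. Then $E_0=\sum_m(\cdot,\ell_m)\ell_m$. The functional is nonzero on $S_m$ and vanishes on the other summands. So $\ell_m=p_m(\xi)(1-y_1)^mq_m(y_1)$ with $q_m\ne0$, and
\[
\kappa(n,\beta)=\sum_m(E_1\partial\ell_m,\ell_m)=\sum_{m=1}^np_m(0)p_m'(0)\int_0^1(1-y_1)^{2m-1+\beta}q_m^2\,dy_1 .
\]
By \eqref{eq:sign} this is negative for $n\ge1$, and it is zero for $n=0$. For $d=2$ we conclude that $\kappa=\kappa(k,0)<0$.

For $d=3$, put $\rho=1-y_0-y_1$ and $\psi_l=\rho^lL_l(2y_2/\rho-1)$. Then $\mathbb P^k=\bigoplus_{l\le k}\psi_l\,\mathbb P^{k-l}(y_0,y_1)$, and
\[
\int_0^\rho\psi_l\psi_{l'}\,dy_2=\delta_{ll'}\frac{\rho^{2l+1}}{2l+1}.
\]
So the sum is orthogonal, and $E_0$ and $E_1$ are block diagonal. The function $\partial\psi_l$ has degree less than $l$ in $y_2$. Hence the $l$th diagonal block of $\partial$ is $\psi_l\phi\mapsto\psi_l\,\partial\phi$. Therefore $\kappa=\sum_{l=0}^k\kappa(k-l,2l+1)<0$. \qed

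\section{Proof of Lemma~\ref{le:pert}}\label{app:pert}

Take $\omega_0>0$. Consider $s^2+A_0+\zeta J$ for $s$ near $i\omega_0$ and large complex $\zeta$. Eliminating the component in $(\ker J)^\perp$ leaves the compression to $\ker J$ of
\[
s^2+A_0-\zeta^{-1}A_0J^+A_0+O(\zeta^{-2}).
\]
Its block on the orthogonal complement of $E$ in $\ker J$ is uniformly invertible, and the blocks coupling this complement to $E$ are $O(\zeta^{-1})$. After a second elimination, the matrix is singular if and only if
\begin{equation}\label{eq:schur}
\det\big(s^2+\omega_0^2+\zeta^{-1}Z+\zeta^{-2}H(s,\zeta^{-1})\big)=0
\end{equation}
on $E$, where $H$ is holomorphic near $(i\omega_0,0)$.

Put
\[
\epsilon=\frac1{\eta(1+i\tau\omega_0)},\qquad\beta=\frac\tau{1+i\tau\omega_0},\qquad s=i\omega_0+\epsilon\nu .
\]
Then $|\epsilon|\le1/\eta$, $|\beta|\le1/\omega_0$, and $\zeta=\eta(1+\tau s)=\epsilon^{-1}(1+\epsilon\beta\nu)$. Dividing the matrix in \eqref{eq:schur} by $\epsilon$, we obtain
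\[
\det\big(2i\omega_0\nu+Z+O(\epsilon)\big)=0,
\]
with a left-hand side holomorphic in $(\nu,\epsilon,\beta)$ for bounded $\nu,\beta$ and small $\epsilon$. For $\epsilon=0$ it has the root $\nu_0=iz/(2\omega_0)$. By the argument principle, the mean of the roots in a small fixed disc about $\nu_0$ has the form $\nu_0+\epsilon\,G(\epsilon,\beta)$, with $G$ holomorphic and bounded for small $|\epsilon|$ and $|\beta|<2/\omega_0$. The mean of the corresponding values of $\Re s$ is
\begin{equation}\label{eq:mean}
\frac{z\,\tau}{2\eta(1+\tau^2\omega_0^2)}+\Re\big(\epsilon^2G(\epsilon,\beta)\big).
\end{equation}

For $\tau\ge1$ the second term is $O(\eta^{-2}\tau^{-2})$. For $0\le\tau\le1$ its derivative in $\tau$ is $O(\eta^{-2})$. It vanishes at $\tau=0$, since the roots of $\det(s^2+A_0+\eta J)$ are symmetric under $s\mapsto-\bar s$, and this reflection preserves the disc. So it is $O(\tau\eta^{-2})$ for $\tau\le1$. In both ranges the first term of \eqref{eq:mean} dominates when $\eta\ge\eta_0$. At least one root has real part not smaller than the mean, and the lemma follows. \qed

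\end{document}
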